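\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Cocirc}{Cocirc}
\DeclareMathOperator{\Circ}{Circ}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\pc}[1]{\lVert #1\rVert}

\begin{document}

\title{Geometry of ample sets in Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
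Lopsided, or ample, subsets of hypercubes go back to work of Lawrence in 1983 on the orthants met by a convex set. Chepoi and Maat recently extended ampleness to subsets of arbitrary finite Cartesian products. They left open how to extend four parts of the binary theory: geometry, realizability, the characterizations by covectors and cocircuits, and duality.

In this paper we provide all four extensions. We prove that a set is ample if and only if its prism complex is a geodesic subspace of the ambient $\ell_1$-space, and if and only if its prisms, regarded as sets of letters, form a lopsided set in the classical sense. We axiomatize covectors and cocircuits by an elimination rule, and dual pairs by an alternative of Farkas type. For realizability, ordinary convexity is of no use once the factors have three elements. We replace orthants by the sectors of tropical hyperplanes and introduce an $\ell_1$-metric for which tropical segments are geodesics. The ample sets are then exactly the sector intersection patterns of weakly convex sets. In particular, every tropical cone defines an ample set.
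\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the \emph{ample sets in Cartesian products} of Chepoi and Maat \cite{ChMa}, which generalize the \emph{lopsided sets} of Lawrence \cite{La}. Section 12 of \cite{ChMa} lists the features of the classical theory that ``still lack generalization in the Hamming setting: realizability, covector and cocircuit characterizations of ampleness, duality, and geometry of ample sets''. We supply each of them, in the form of a necessary and sufficient condition valid for factors of any finite size.

\subsection*{Ampleness}
Fix a finite set $E$ and pairwise disjoint nonempty finite sets $U_e$, $e\in E$. Put
\[
U=\prod_{e\in E}U_e,\qquad \Sigma=\bigcup_{e\in E}U_e .
\]
The elements of $\Sigma$ are called \emph{letters}. A \emph{prism} is a product $X=\prod_e X_e$ with $\varnothing\ne X_e\subseteq U_e$. It is \emph{binary} if $\#X_e\le 2$ for all $e$, in which case we view it as a hypercube. For $S\subseteq U$, let $S^*=U-S$, and let $\cP(S)$ be the set of prisms contained in $S$.

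A \emph{minor-subproduct} $M=\prod_e M_e$ of $U$ is given by a partition $M_e$ of each $U_e$ into nonempty blocks. The set $S$ \emph{shatters} $M$ if it meets $\prod_e P_e$ for every choice of blocks $P_e\in M_e$. A \emph{copy} of $M$ is a prism $X$ such that each $X_e$ contains exactly one letter of each block of $M_e$. The set $S$ is \emph{ample} if it contains a copy of every minor-subproduct that it shatters. For $U=\{\pm1\}^E$ this says that every shattered set of coordinates is the direction set of a cube contained in $S$. We reserve the word \emph{lopsided} for this binary case. The empty set shatters nothing and is ample.

\begin{example}\label{ex:path}
Let $U=\{a,b,c\}\times\{p,q\}$ and $S=\{ap,cp,cq,bq\}$. Then $S$ shatters the minor-subproduct with blocks $\{a\},\{b\},\{c\}$ and $\{p,q\}$. It contains neither $\{a,b,c\}\times\{p\}$ nor $\{a,b,c\}\times\{q\}$, so it is not ample. Adding the point $bp$ makes it ample.
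\end{example}

We use two combinatorial reformulations of ampleness. Here $X[e\leftarrow W]$ denotes the prism obtained from $X$ by replacing the factor $X_e$ with $W$.

\medskip\noindent
{\it {\rm(1)} Local lopsidedness:} $S\cap B$ is lopsided in $B$ for every binary prism $B$.

\medskip\noindent
{\it {\rm(2)} Exchange:} for distinct $X,Y\in\cP(S)$ there is $e\in E$ with $X_e\ne Y_e$ and $X[e\leftarrow Y_e]\in\cP(S)$.

\medskip
Combinatorial descriptions of ampleness are the subject of \cite{ChMa}. We make no claim of priority for (1), for (2), or for the closure of ample sets under complements and restrictions. We prove them here so that the paper depends only on the binary theory.

\subsection*{Our results}
A prism $X$ is determined by its set of letters $\bigcup_e X_e$. Thus $\cP(S)$ is a subset of the hypercube $2^\Sigma$, and we show that ampleness of $S$ is equivalent to a classical property of this subset:

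\medskip\noindent
{\it {\rm(3)} Lopsidedness of the prisms:} $\cP(S)$ is lopsided in $2^\Sigma$.

\medskip
Each prism spans a product of simplices in $\R^\Sigma$. The union of these polytopes over $\cP(S)$ is the \emph{prism complex} $\pc S$. A closed subset of an $\ell_1$-space is \emph{weakly convex} if it contains an $\ell_1$-geodesic between any two of its points. Write $\pi_M$ for the map sending each letter to its block in $M$. Each of the following conditions characterizes ampleness:

\medskip\noindent
{\it {\rm(4)} Weak convexity:} $\pc S$ is weakly convex in $\R^\Sigma$.

\medskip\noindent
{\it {\rm(5)} Projections:} $\pi_M(\pc S)=\pc{\pi_M(S)}$ for every minor-subproduct $M$. It suffices that the two sides always have the same dimension.

\medskip
Realizability requires a change of geometry. The natural analogue of an orthant is the \emph{sector} of $u\in U$, consisting of the vectors $x$ for which $x(u_e)$ is a largest coordinate on $U_e$ for every $e$. However, the sectors met by an ordinary convex set can form an arbitrary pattern on a subproduct (Proposition \ref{prop:convex}). We normalize $x$ so that its maximum on each $U_e$ is $0$, call the resulting space $\T$, and put
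\[
\rho(x,y)=\sum_{e\in E}\ \sum_{\varnothing\ne W\subseteq U_e}\Bigl|\max_{a\in W}x(a)-\max_{a\in W}y(a)\Bigr| .
\]
When all factors have two elements, $(\T,\rho)$ is the $\ell_1$-space $\R^E$ and the sectors are its closed orthants. In general, ampleness is equivalent to:

\medskip\noindent
{\it {\rm(6)} Realizability:} $S$ is the set of sectors met by a weakly convex subset of $(\T,\rho)$.

\medskip
Tropical segments are geodesics for $\rho$. This yields a counterpart of Lawrence's theorem on convex sets: the sectors met by a tropical cone form an ample set.

We call the members of $\cP(S)$ the \emph{covectors} of $S$. The maximal ones are its \emph{cocircuits}, and the cocircuits of $S^*$ are its \emph{circuits}. The next three statements identify the families of prisms that arise in this way from ample sets.

\medskip\noindent
{\it {\rm(7)} Covectors:} the family is closed under taking subprisms and satisfies
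\begin{equation}\tag{PE}
\begin{gathered}
\text{for all members $X,Y$ and all $e\in E$ there is a member $Z$ with}\\
Z_e=X_e\cup Y_e\quad\text{and}\quad Z_f\in\{X_f,Y_f\}\ \text{ for all } f\ne e.
\end{gathered}
\end{equation}

\medskip\noindent
{\it {\rm(8)} Cocircuits:} the family is an antichain under inclusion and satisfies
\begin{equation}\tag{WE}
\begin{gathered}
\text{for all members $X,Y$ and all $e\in E$ there is a member $Z$ with}\\
Z_e\supseteq X_e\cup Y_e\quad\text{and}\quad (Z_f\supseteq X_f\ \text{ or }\ Z_f\supseteq Y_f)\ \text{ for all } f\ne e.
\end{gathered}
\end{equation}

\medskip\noindent
{\it {\rm(9)} Duality:} two antichains of prisms are the cocircuits and the circuits of an ample set exactly when each member of one is disjoint from each member of the other and they satisfy the alternative (F) of Theorem \ref{thm:duality}.

\medskip
We do not consider infinite products or weakly ample sets, which are proposed as separate topics in \cite{ChMa}.

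\subsection*{Historical note}
Lopsided sets were found independently in \cite{La,Wi,BoRa,Dr}, and their combinatorial characterizations are collected in \cite{BaChDrKo}. Lawrence \cite{La} proved that the orthant pattern of a convex set is lopsided and that the converse fails. His definition of lopsidedness is essentially the binary case of the alternative in (9).

The binary cases of (4)--(8) are theorems of Bandelt, Chepoi, Dress, and Koolen \cite{BaChDrKo2}, who trace a form of the circuit axiom back to \cite[Theorem 5]{La}. From \cite{BaChDrKo2} we use the term weak convexity and the arguments with barycenters and dimensions in the last implications of Theorems \ref{thm:metric} and \ref{thm:projection}. Elimination and painting axioms are standard for oriented matroids \cite{BjLVStWhZi}. Tropical segments, sectors, and types are taken from Develin and Sturmfels \cite{DeSt}. For two factors, the passage from (1) to (9) is the $0/1$ case of Shapley's theorem \cite{Sh} that a matrix has a saddle point if all its $2\times2$ submatrices do.

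\subsection*{Organization}
Section \ref{sec:prelim} fixes notation and recalls the facts on lopsided sets that we need. Section \ref{sec:exchange} establishes the exchange and elimination properties on which the remaining sections rest. Sections \ref{sec:metric} and \ref{sec:projection} deal with prism complexes, Section \ref{sec:sectors} with realizability, and Section \ref{sec:circuits} with cocircuits and duality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lopsided sets}
A subset of a hypercube is \emph{connected} if it is empty or induces a connected subgraph. For $L\subseteq\{\pm1\}^D$ and $A\subseteq D$, let $L^A$ be the set of those $t\in\{\pm1\}^{D-A}$ all of whose extensions lie in $L$. We use the following results of \cite{La,BaChDrKo}.
\begin{itemize}
\item[(L1)] $L$ is lopsided if and only if $L^A$ is connected for every $A\subseteq D$.
\item[(L2)] If $L$ is lopsided, then so are its complement, each set $L^A$, and the intersection of $L$ with each face of the hypercube.
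\end{itemize}

\begin{definition}[Compatible sets]
Two subsets $L,L'$ of a hypercube $Q$ are \emph{compatible} if $(L\times\{-1\})\cup(L'\times\{+1\})$ is lopsided in $Q\times\{\pm1\}$.
\end{definition}

By (L1), a lopsided set is compatible with itself, and two nonempty compatible sets intersect. By (L2), if $L$ and $L'$ are compatible, then $L$, $L'$, and $L\cap L'$ are lopsided. Moreover, $L^A$ and $(L')^A$ are then compatible for every $A$, as are $L\cap F$ and $L'\cap F$ for every face $F$ of $Q$.

\subsection{Prism complexes}
Let $\Delta$ be the set of nonnegative vectors $x\in\R^\Sigma$ whose coordinates sum to $1$ on each $U_e$. This is a product of simplices, with one face for each prism. For $x\in\Delta$, let $x_e$ be the restriction of $x$ to $U_e$, and let
\[
\supp(x)=\prod_{e\in E}\{a\in U_e: x(a)>0\}.
\]

\begin{definition}[The prism complex]
For $S\subseteq U$, put $\pc S=\{x\in\Delta:\supp(x)\subseteq S\}$. The \emph{barycenter} of a prism $X$ is the point $x\in\Delta$ such that $x_e$ is uniform on $X_e$ for every $e$.
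\end{definition}

\subsection{Geodesics}
A \emph{geodesic} in a finite-dimensional $\ell_1$-space is a continuous path whose length equals the distance between its ends. We do not require unit speed. A path is a geodesic if and only if every coordinate is monotone along it. In particular, a coordinate that has the same value at both ends is constant.

\begin{definition}[Weak convexity]
A subset $K$ of a finite-dimensional $\ell_1$-space is \emph{weakly convex} if it is closed and any two of its points are joined by a geodesic contained in $K$.
\end{definition}

By Menger's theorem \cite{Me}, this agrees with the definition by intermediate points used in \cite{BaChDrKo2}.

\section{Exchange and elimination}\label{sec:exchange}

In this section we pass from the points of an ample set to its prisms. We first show that ampleness is hereditary.

\begin{lemma}\label{lem:restrict}
If $S$ is ample in $U$ and $B$ is a prism, then $S\cap B$ is ample in $B$.
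\end{lemma}

\begin{proof}
By induction we may assume that $B$ arises from $U$ by deleting one letter $c\in U_e$. Let $M$ be a minor-subproduct of $B$ shattered by $S\cap B$. Add $\{c\}$ to $M_e$ as a new block. If $S$ shatters the resulting minor-subproduct, take a copy of it in $S$ and delete $c$. This gives a copy of $M$ in $S\cap B$.

Otherwise there are blocks $P_f\in M_f$, $f\ne e$, such that $S$ misses $\{c\}\times\prod_{f\ne e}P_f$. In this case, add $c$ to an existing block of $M_e$. The resulting minor-subproduct is shattered by $S$, so it has a copy $X\subseteq S$. Since $X_f$ meets $P_f$ for all $f\neq e$, we have $c\notin X_e$. Hence $X$ is a copy of $M$ in $S\cap B$.
\end{proof}

Local lopsidedness involves only two letters of a factor at a time. The next lemma lets us handle more.

\begin{lemma}\label{lem:three}
If $L_1,L_2,L_3\subseteq Q$ are pairwise compatible, then $L_1\cap L_2$ is compatible with $L_3$.
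\end{lemma}

\begin{proof}
We begin with two claims about an arbitrary pairwise compatible triple. Put $N=L_1\cap L_2\cap L_3$.

First, \emph{if $L_1,L_2,L_3$ are nonempty, then so is $N$}. Choose $p\in L_1\cap L_2$ and a point $q\in L_3$ nearest to $p$. If $F$ is the smallest face containing $p$ and $q$, then $L_3\cap F=\{q\}$. The sets $L_1\cap F$ and $L_2\cap F$ contain $p$ and are compatible with $L_3\cap F$. Hence both contain $q$.

Second, \emph{$N$ is connected}. Otherwise choose $p,q$ in different components of $N$ at minimum distance, and let $F$ be the smallest face containing them. Any other point of $F$ is closer to each of $p,q$ than they are to each other. Therefore $N\cap F=\{p,q\}$, and this set contains no edge. Let $f$ be a coordinate in which $p$ and $q$ differ. Each $L_i\cap F$ is connected and contains $p$ and $q$, so it contains an edge in direction $f$. Thus the three pairwise compatible sets $(L_i\cap F)^{\{f\}}$ are nonempty. By the first claim they have a common point. This point gives an edge in $N\cap F$, a contradiction.

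Now let $L=((L_1\cap L_2)\times\{-1\})\cup(L_3\times\{+1\})$, and call the last coordinate $g$. Let $A$ be a set of coordinates of $Q$. The sets $L_i^A$ are pairwise compatible, so
\[
L^{A\cup\{g\}}=L_1^A\cap L_2^A\cap L_3^A
\]
is connected by the second claim. The set $L^A$ consists of the two connected layers $L_1^A\cap L_2^A$ and $L_3^A$. If both are nonempty, the first claim provides an edge between them. Hence $L^A$ is connected as well, and $L$ is lopsided by (L1).
\end{proof}

Let $\widehat U_e$ be the set of nonempty subsets of $U_e$. A prism is a point of the product $\widehat U=\prod_e\widehat U_e$.

\begin{proposition}\label{prop:power}
If $S$ is locally lopsided in $U$, then $\cP(S)$ is locally lopsided in $\widehat U$.
\end{proposition}

\begin{proof}
For $a\in U_e$, let $S_a\subseteq\prod_{f\ne e}U_f$ be the fiber of $S$ over $a$. Given $a,b\in U_e$, adjoin to $U_e$ a new letter $w$ with fiber $S_w=S_a\cap S_b$. We assert that the enlarged set is locally lopsided.

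Consider a binary prism $B$ with $w\in B_e$, and put $Q=\prod_{f\ne e}B_f$. For every old letter $c\in U_e$, the sets $S_a\cap Q$, $S_b\cap Q$, and $S_c\cap Q$ are pairwise compatible, also when some of the letters coincide. By Lemma \ref{lem:three}, $S_w\cap Q$ is compatible with $S_c\cap Q$. This settles the case $B_e=\{w,c\}$. It also shows that $S_w\cap Q$ is lopsided, which settles the case $B_e=\{w\}$.

By repeating the operation we obtain, for each nonempty $W\subseteq U_e$, one letter with fiber $\bigcap_{a\in W}S_a$. Do this for one factor after another. The final product is $\widehat U$, and a tuple $(X_e)$ belongs to the final set exactly when $\prod_e X_e\subseteq S$.
\end{proof}

\begin{theorem}\label{thm:exchange}
For $S\subseteq U$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $S$ is ample;
\item[\rm(ii)] $S$ is locally lopsided;
\item[\rm(iii)] $S$ has the exchange property {\rm(2)};
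\item[\rm(iv)] $\cP(S)$ satisfies {\rm(PE)};
\item[\rm(v)] $\cP(S)$ is lopsided in $2^\Sigma$.
\end{itemize}
In particular, $S$ is ample if and only if $S^*$ is.
\end{theorem}

\begin{proof}
We prove (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(i), and then (iii)$\Rightarrow$(v)$\Rightarrow$(ii). The assertion about $S^*$ follows from (ii) and (L2).

Lemma \ref{lem:restrict} gives (i)$\Rightarrow$(ii). For (ii)$\Rightarrow$(iii), let $X,Y\in\cP(S)$ be distinct. By Proposition \ref{prop:power}, $\cP(S)$ meets the binary prism $\prod_e\{X_e,Y_e\}$ of $\widehat U$ in a connected set. A neighbor of $X$ in this set has the required form $X[e\leftarrow Y_e]$.

Assume (iii). By iteration, any $X,Y\in\cP(S)$ are joined by an \emph{exchange sequence}
\[
X=X^0,X^1,\ldots,X^k=Y
\]
in $\cP(S)$. Each step replaces one factor $X_e\ne Y_e$ by $Y_e$. Consecutive terms differ in a single factor, so $X^{j-1}\cup X^j$ is again a prism contained in $S$. To obtain (PE), take $Z=X$ if $X_e=Y_e$. Otherwise take $Z=X^{j-1}\cup X^j$ for the step $j$ that changes the factor $e$. This proves (iv).

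For (iv)$\Rightarrow$(i), suppose that $S$ shatters $M$. We prove the following by induction on $\#I$, where $I\subseteq E$. For every choice of blocks $P_f\in M_f$, $f\notin I$, there is $X\in\cP(S)$ such that $X_f$ meets all blocks of $M_f$ for $f\in I$, and $X_f$ meets $P_f$ for $f\notin I$.

For $I=\varnothing$ this is the definition of shattering. To pass from $I$ to $I\cup\{e\}$, fix the blocks outside $I\cup\{e\}$ and take one such prism for each block of $M_e$. Combine these prisms one at a time by (PE) at $e$. In the resulting prism, the factor at $e$ meets all blocks of $M_e$. Every other factor is the corresponding factor of one of the original prisms, so it still meets the required blocks. This completes the induction. For $I=E$, selecting one letter from each block gives a copy of $M$ in $S$.

For (iii)$\Rightarrow$(v), regard prisms as subsets of $\Sigma$, and let $A\subseteq\Sigma$. A set $X\subseteq\Sigma-A$ lies in $\cP(S)^A$ exactly when it meets every $U_e$ and $X\cup A\in\cP(S)$. Let $X,Y$ be two such sets. The terms of an exchange sequence from $X\cup A$ to $Y\cup A$ have the form $Z\cup A$, with $Z_e\in\{X_e,Y_e\}$ for all $e$. A step at $e$ can be carried out within $\cP(S)^A$ by adding the letters of $Y_e-X_e$ one at a time and then deleting those of $X_e-Y_e$. Hence $\cP(S)^A$ is connected, and (v) follows from (L1).

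Finally, assume (v). Let $B$ be a binary prism and put $L=S\cap B$. The set $\cP(L)$ is the intersection of $\cP(S)$ with a face of $2^\Sigma$, so it is lopsided. Let $A$ be a set of indices $e$ with $\#B_e=2$, and let $A'$ consist of one letter from each $B_e$, $e\in A$. Every member of $\cP(L)^{A'}$ contains the other letter of each of these factors. Dropping those letters identifies $\cP(L)^{A'}$ with $\cP(L^A)$. By (L1), any two points of $L^A$ are therefore joined by a sequence of prisms of $L^A$ in which consecutive prisms are nested. Thus $L^A$ is connected. Applying (L1) once more gives (ii).
\end{proof}

Elimination need only be checked on a family of prisms that covers $S$. Such a family then automatically contains all maximal prisms of $S$.

\begin{theorem}\label{thm:generate}
For a family $\cC$ of prisms with union $S\subseteq U$, the following conditions are equivalent:
\begin{itemize}
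\item[\rm(i)] $\cC$ satisfies {\rm(WE)};
\item[\rm(ii)] $S$ is ample, and every member of $\cP(S)$ is contained in a member of $\cC$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and let $\cL$ consist of all subprisms of members of $\cC$. Let $X'\subseteq X$ and $Y'\subseteq Y$ be prisms with $X,Y\in\cC$, and let $Z$ be given by (WE) for $X,Y,e$. Then $Z_e\supseteq X'_e\cup Y'_e$, and every other $Z_f$ contains $X'_f$ or $Y'_f$. Shrinking $Z$ accordingly shows that $\cL$ satisfies (PE).

We show by induction on $\#X$ that every $X\in\cP(S)$ belongs to $\cL$. This holds for single points. If $\#X_e\ge2$, split $X_e$ into two nonempty parts. The two resulting subprisms lie in $\cL$ by induction and agree outside $e$. Applied to them, (PE) yields $X$ itself. Hence $\cL=\cP(S)$, and $S$ is ample by Theorem \ref{thm:exchange}.

Conversely, assume (ii). Given $X,Y\in\cC$ and $e\in E$, apply (PE) in $\cP(S)$ and enlarge the resulting prism to a member of $\cC$.
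\end{proof}

\section{Weak convexity of prism complexes}\label{sec:metric}

We now turn exchange sequences into geodesics. Two faces of a binary prism are called \emph{parallel} if they have the same two-element factors.

\begin{theorem}\label{thm:metric}
For $S\subseteq U$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $S$ is ample;
\item[\rm(ii)] for all $x,y\in\pc S$ there is an ordering of $E$ such that the path which successively moves each $x_e$ to $y_e$ along a line segment stays in $\pc S$;
\item[\rm(iii)] $\pc S$ is weakly convex in $\R^\Sigma$;
\item[\rm(iv)] whenever two parallel faces of a binary prism are contained in $S$, their barycenters are joined by a geodesic in $\pc S$.
\end{itemize}
\end{theorem}

\begin{proof}
For (i)$\Rightarrow$(ii), put $X=\supp(x)$ and $Y=\supp(y)$. First move the factors with $X_e=Y_e$, which does not change the support. Then move the remaining factors in the order of an exchange sequence $X^0,\ldots,X^k$ from $X$ to $Y$. During step $j$ the support stays within $X^{j-1}\cup X^j\subseteq S$.

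Every coordinate is monotone along the path in (ii), and $\pc S$ is compact. Hence (ii)$\Rightarrow$(iii). Condition (iv) is a special case of (iii).

Assume (iv). Let $B$ be a binary prism, put $L=S\cap B$, and let $s,t\in L^A$ for a set $A$ of coordinates of the hypercube $B$. The points $s,t$ correspond to two parallel faces of $B$ contained in $S$. Let $z_\tau$, $0\le\tau\le1$, be a geodesic in $\pc S$ between their barycenters. Along it, the coordinates of letters outside $B$ remain $0$, and those of letters in $B_e$, $e\in A$, remain $1/2$. Therefore the factors of $\supp(z_\tau)$ outside $A$ form a prism $Z_\tau$ contained in $L^A$.

By continuity, $Z_{\tau'}\supseteq Z_\tau$ for all $\tau'$ sufficiently close to $\tau$. So the component of $L^A$ containing $Z_\tau$ is locally constant in $\tau$, and hence constant. Thus $s$ and $t$ lie in the same component. By (L1), $L$ is lopsided, and Theorem \ref{thm:exchange} gives (i).
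\end{proof}

\section{Projection and dimension}\label{sec:projection}

For a minor-subproduct $M$, the map $\pi_M:U\to M$ replaces each letter by its block. We extend it linearly to $\Delta$ by summing the coordinates in each block. It maps the face spanned by a prism $X$ onto the face spanned by $\pi_M(X)$. Consequently $\pi_M(\pc S)$ is always a subcomplex of $\pc{\pi_M(S)}$.

\begin{theorem}\label{thm:projection}
For $S\subseteq U$, the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] $S$ is ample;
\item[\rm(ii)] $\pi_M(\pc S)=\pc{\pi_M(S)}$ for every minor-subproduct $M$;
\item[\rm(iii)] $\dim\pi_M(\pc S)=\dim\pc{\pi_M(S)}$ for every minor-subproduct $M$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and let $Y$ be a prism contained in $\pi_M(S)$. Then $Y$ is a minor-subproduct of the prism $B=\pi_M^{-1}(Y)$, and $S\cap B$ shatters it. By Lemma \ref{lem:restrict}, $S\cap B$ contains a copy $X$ of $Y$. Since $\pi_M(X)=Y$, we obtain (ii), and hence (iii).

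Assume (iii), and let $S$ shatter $M$. Then $\pc{\pi_M(S)}$ is the entire product of simplices with vertex set $M$. A subcomplex of the same dimension must contain its top face. Hence $\pi_M(X)=M$ for some $X\in\cP(S)$, and this prism contains a copy of $M$.
\end{proof}

\section{Sector intersection pattern}\label{sec:sectors}

The \emph{type} of a vector $x\in\R^\Sigma$ is the prism
\[
\type(x)=\prod_{e\in E}\bigl\{a\in U_e: x(a)=\max x_e\bigr\}.
\]
The \emph{sector} of $u\in U$ is $O(u)=\{x:u\in\type(x)\}$, and the \emph{pattern} of $K\subseteq\R^\Sigma$ is
\[
S(K)=\{u\in U:K\cap O(u)\ne\varnothing\}=\bigcup_{x\in K}\type(x).
\]
If all factors have two elements, Lawrence's theorem \cite{La} says that $S(K)$ is ample for every convex set $K$. With a third letter this fails completely.

\begin{proposition}\label{prop:convex}
Let $S\subseteq U$ be arbitrary, and adjoin one new letter to each factor. Then there is a convex polytope $K$ whose pattern in the enlarged product satisfies $S(K)\cap U=S$.
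\end{proposition}

\begin{proof}
For $s\in S$, let $x^s$ equal $1$ on the new letters and on the letters $s_e$, and $0$ on all other letters. Let $K$ be the convex hull of these vectors. Clearly $S\subseteq S(K)$. If a convex combination $x=\sum_s\lambda_sx^s$ lies in $O(u)$ with $u\in U$, then $x(u_e)=1$ for every $e$. Hence $s=u$ whenever $\lambda_s>0$, and so $u\in S$.
\end{proof}

By Lemma \ref{lem:restrict}, this pattern is not ample unless $S$ is. The obstruction is that a line segment can leave the region where $a$ is maximal before it enters the region where $b$ is maximal. We exclude this behavior by using all maxima over sets of letters as coordinates.

Adding a constant to $x_e$ does not change the type of $x$. We may therefore work in
\[
\T=\prod_{e\in E}\T_e,\qquad \T_e=\{x\in\R^{U_e}:\max x=0\}.
\]

\begin{definition}[The metric $\rho$]
For each nonempty subset $W$ of a factor $U_e$, put $h_W(x)=\max_{a\in W}x(a)$. The map $h=(h_W)_W$ embeds $\T$ as a closed subset of a finite-dimensional $\ell_1$-space, and $\rho$ is the induced metric. A path in $\T$ is a \emph{$\rho$-geodesic} if every $h_W$ is monotone along it. A set $K\subseteq\T$ is \emph{weakly convex} if $h(K)$ is.
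\end{definition}

If $U_e=\{a,b\}$, the map $x\mapsto x(a)-x(b)$ is an isometry from $(\T_e,\rho)$ onto $\R$. It sends the two sectors to the two closed half-lines.

\begin{lemma}\label{lem:segment}
Let $x,y\in\T_e$. With maxima taken coordinatewise, define the tropical segment
\[
z(\lambda)=\begin{cases}\max(x,\,y+\lambda)&\text{if }\lambda\le0,\\ \max(x-\lambda,\,y)&\text{if }\lambda\ge0.\end{cases}
\]
For sufficiently large $R$, its restriction to $[-R,R]$ is a $\rho$-geodesic from $x$ to $y$ in $\T_e$. Moreover, $\min(x,y)\le z(\lambda)\le\max(x,y)$.
\end{lemma}

\begin{proof}
The values at the ends, the two inequalities, and the equality $\max z(\lambda)=0$ are immediate. Fix $W$, and put $\alpha=h_W(x)$ and $\beta=h_W(y)$. For $\lambda\le0$, the function $h_W(z(\lambda))=\max(\alpha,\beta+\lambda)$ is nondecreasing and runs from $\alpha$ to $\max(\alpha,\beta)$. For $\lambda\ge0$, it equals $\max(\alpha-\lambda,\beta)$, is nonincreasing, and runs from $\max(\alpha,\beta)$ to $\beta$. One of these two pieces is constant, so the whole function is monotone.
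\end{proof}

\begin{proposition}\label{prop:types}
Suppose that any two points of $K\subseteq\T$ are joined by a $\rho$-geodesic in $K$. Then $S(K)$ is ample, and every prism contained in $S(K)$ is contained in $\type(x)$ for some $x\in K$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:generate}, it suffices to verify (WE) for the types of the points of $K$. Let $x,y\in K$ have types $X,Y$, and let $z_\tau$, $0\le\tau\le1$, be a $\rho$-geodesic from $x$ to $y$ in $K$.

Fix $f\in E$. For $a\in X_f$, the function $\tau\mapsto z_\tau(a)$ is continuous and monotone and vanishes at $0$. Its zero set is therefore an interval $[0,t_a]$. Likewise, for $b\in Y_f$, the zero set of $\tau\mapsto z_\tau(b)$ is an interval $[s_b,1]$. The coordinate $h_{\{a,b\}}$ vanishes at both $x$ and $y$, so it vanishes along the whole geodesic. Thus the two intervals cover $[0,1]$, which means that $s_b\le t_a$.

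Put $\tau_f=\min_{a\in X_f}t_a$. We have shown that
\[
\type(z_\tau)_f\supseteq X_f\ \text{ for }\tau\le\tau_f,
\qquad
\type(z_\tau)_f\supseteq Y_f\ \text{ for }\tau\ge\tau_f .
\]
Hence, for each $e\in E$, the prism $Z=\type(z_{\tau_e})$ has the properties required in (WE).
\end{proof}

\begin{theorem}\label{thm:realize}
A set $S\subseteq U$ is ample if and only if $S=S(K)$ for a weakly convex subset $K$ of $(\T,\rho)$. The set $K$ can be chosen to be a compact polyhedral complex.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{prop:types}. For necessity, let $S$ be ample. For $x\in\T$, consider the prism $\sigma(x)=\prod_e\{a\in U_e:x(a)>-1\}$, and put
\[
K=\{x\in\T\cap[-1,0]^\Sigma:\ \sigma(x)\subseteq S\}.
\]
This set is a union of closed faces of the cube $[-1,0]^\Sigma$. Since $\type(x)\subseteq\sigma(x)$, we have $S(K)\subseteq S$. For $u\in S$, the vector equal to $0$ on the letters of $u$ and to $-1$ elsewhere lies in $K\cap O(u)$. Hence $S(K)=S$.

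Let $x,y\in K$, and put $X=\sigma(x)$ and $Y=\sigma(y)$. Move $x_e$ to $y_e$ along the tropical segment, one factor at a time. Take first the factors with $X_e=Y_e$, and then the others in the order of an exchange sequence from $X$ to $Y$. By Lemma \ref{lem:segment}, this path is a $\rho$-geodesic in $\T\cap[-1,0]^\Sigma$. While the factor $e$ is moving, the same lemma gives $\sigma(z)_e\subseteq X_e\cup Y_e$ for the current point $z$. So $\sigma(z)$ is contained either in $X$ or in the union of two consecutive terms of the exchange sequence. Thus the path stays in $K$.
\end{proof}

A \emph{tropical cone} is a set $C\subseteq\R^\Sigma$ that contains $\max(x+\lambda,y+\mu)$ for all $x,y\in C$ and $\lambda,\mu\in\R$.

\begin{corollary}\label{cor:tropical}
The pattern $S(C)$ of a tropical cone $C$ is ample. If $C$ meets $O(u)$ for every point $u$ of a prism $X$, then $C$ meets $\bigcap_{u\in X}O(u)$.
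\end{corollary}

\begin{proof}
For $x\in C$, let $\bar x\in\T$ be obtained by subtracting $\max x_e$ from $x_e$ for each $e$. This normalization preserves types. Given $x,y\in C$, the normalization of $\max(x,y+\lambda)$ traverses in the factor $e$ the tropical segment from $\bar x_e$ to $\bar y_e$, with parameter $\lambda+\max y_e-\max x_e$. By Lemma \ref{lem:segment}, it is a $\rho$-geodesic from $\bar x$ to $\bar y$. Now apply Proposition \ref{prop:types} to $\{\bar x:x\in C\}$.
\end{proof}

\section{Circuits and cocircuits}\label{sec:circuits}

We conclude with the axiom systems. Let $\Cocirc(S)$ be the set of maximal members of $\cP(S)$, and put $\Circ(S)=\Cocirc(S^*)$.

\begin{theorem}\label{thm:axioms}
The maps $S\mapsto\cP(S)$ and $S\mapsto\Cocirc(S)$ are bijections from the ample subsets of $U$ onto, respectively,
\begin{itemize}
\item[\rm(a)] the families of prisms that are closed under taking subprisms and satisfy {\rm(PE)};
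\item[\rm(b)] the antichains of prisms that satisfy {\rm(WE)}.
\end{itemize}
Moreover, an arbitrary set $S\subseteq U$ is ample if and only if $\Cocirc(S)$ satisfies {\rm(WE)}, and if and only if $\Circ(S)$ does.
\end{theorem}

\begin{proof}
Both maps are injective, since $S$ is the union of either family. They take values in (a) and (b) by Theorems \ref{thm:exchange} and \ref{thm:generate}.

A family $\cC$ as in (a) or (b) satisfies (WE). By Theorem \ref{thm:generate}, its union $S$ is ample, and $\cP(S)$ consists of the subprisms of members of $\cC$. This gives $\cC=\cP(S)$ in case (a) and $\cC=\Cocirc(S)$ in case (b). The last assertion follows from Theorem \ref{thm:generate} applied to $\Cocirc(S)$ and $\Cocirc(S^*)$, because $S$ and $S^*$ are ample simultaneously.
\end{proof}

When circuits and cocircuits are given together, a symmetric condition replaces elimination.

\begin{theorem}\label{thm:duality}
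Let $\cC$ and $\cD$ be antichains of prisms. There is an ample set $S$ with $\cC=\Cocirc(S)$ and $\cD=\Circ(S)$ if and only if the following two conditions hold:
\begin{itemize}
\item[\rm(O)] for all $X\in\cC$ and $Y\in\cD$ there is $e\in E$ with $X_e\cap Y_e=\varnothing$;
\item[\rm(F)] for every prism $B$ and every $I\subseteq E$, either some $X\in\cC$ meets $B$ and has $X_e\supseteq B_e$ for all $e\in I$, or some $Y\in\cD$ meets $B$ and has $Y_e\supseteq B_e$ for all $e\notin I$.
\end{itemize}
In this case the two alternatives in {\rm(F)} exclude each other.
\end{theorem}

\begin{proof}
Let $S$ be ample, with cocircuits $\cC$ and circuits $\cD$. Condition (O) holds because $S\cap S^*=\varnothing$. Given $B$ and $I$, let $M$ be the minor-subproduct of $B$ that splits $B_e$ into singletons for $e\in I$ and keeps it as one block for $e\notin I$. If $S\cap B$ shatters $M$, then it contains a copy of $M$ by Lemma \ref{lem:restrict}. A cocircuit containing this copy gives the first alternative. Otherwise some product of blocks of $M$ lies in $S^*$, and a circuit containing it gives the second.

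Conversely, assume (O) and (F), and let $S$ be the union of $\cC$. By (O), and by (F) applied to single points, the union of $\cD$ is $S^*$. For $B\in\cP(S)$, apply (F) with $I=E$. No member of $\cD$ meets $B$, so $B$ is contained in a member of $\cC$. As $\cC$ is an antichain, $\cC=\Cocirc(S)$. The same argument with $I=\varnothing$ gives $\cD=\Cocirc(S^*)$.

Now let $B$ be a binary prism, and let $I$ be a set of its coordinates shattered by $S\cap B$. The second alternative of (F) would give a choice of letters on $I$ with no extension in $S\cap B$. So the first alternative holds, and $S\cap B$ contains a cube with direction set $I$. Thus $S$ is locally lopsided, and it is ample by Theorem \ref{thm:exchange}.

Finally, if $X$ and $Y$ witnessed both alternatives, then $X_e\cap Y_e$ would be nonempty for every $e$, contrary to (O).
\end{proof}

\begin{remark}
For $U=\{\pm1\}^E$, encode the factors $\{+1\}$, $\{-1\}$, and $\{\pm1\}$ of a prism by $+1$, $-1$, and $0$. Then (WE) becomes the signed-circuit axiom of \cite{BaChDrKo2}, and Theorem \ref{thm:realize} becomes the theorem proved there on the orthant patterns of weakly convex subsets of $\R^E$.
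\end{remark}

\end{document}
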